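\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rp}{\mathbb R_{\ge0}}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{ConfLP}}
\newcommand{\Fac}{\mathrm{Fac}}
\newcommand{\Con}{\mathrm{Con}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\val}{val}

\title{The Approximation Threshold of\\ Submodular Facility Location}
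\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Submodular facility location (SFL) asks for an assignment of $n$ clients to facilities in a metric space, where each facility is charged a common monotone submodular function of its clients. Its approximability is $\Theta(\log\log n)$ in the value-oracle model, by results of Abbasi et al.\ (ICALP 2024) and of Elmachtoub, Natura, and Neuwohner (2026). We determine the leading constant: with natural logarithms, the threshold is
\[
 \log\log n\pm O(\log\log\log n).
\]
A deterministic polynomial-time algorithm attains the upper bound. Beating the lower bound is NP-hard and takes $\exp(n^{1-o(1)})$ value queries, already for matroid rank functions. The integrality gap of the configuration LP obeys the same estimate. The algorithm rests on a new rounding theorem, which also improves the approximation factor for submodular joint replenishment over $T$ periods from $O(\log\log T)$ to $O(\log\log\log T)$.
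\end{abstract}

\section{Introduction}

An instance of \emph{submodular facility location} (SFL) has a set $\C$ of $n$ clients and a set $\F$ of facilities in a metric space, together with a monotone submodular function $g\colon2^\C\to\Rp$ with $g(\varnothing)=0$. Clients may share a location. The task is to find an assignment $\sigma\colon\C\to\F$ minimizing
\[
 \sum_{f\in\F}g(\sigma^{-1}(f))+\sum_{c\in\C}\dist(c,\sigma(c)).
\]
The two sums are the \emph{facility cost} and the \emph{connection cost}, and $\OPT$ is the minimum. Logarithms are natural unless a base is shown.

Svitkina and Tardos~\cite{ST10} introduced the problem and approximated it within $O(\log n)$. Abbasi et al.~\cite{Abbasi} obtained the factor $O(\log\log n)$. Recently, Elmachtoub, Natura, and Neuwohner~\cite{ENN} proved that this order of growth is correct. They show that factor $\alpha_0\log\log n$ requires $n^{\Omega(\log n/(\log\log n)^2)}$ queries to $g$, where their proof allows any $\alpha_0<1/10$, and that the configuration LP has integrality gap at least $(1/8-o(1))\log\log n$. For explicitly represented $g$ they exclude factor $o(\log\log|\F|)$ unless $\mathrm{NP}=\mathrm{RP}$, and they note that their reduction does not give the corresponding bound in terms of $n$.

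Three questions remain: what the leading constant is, whether subexponentially many queries help, and whether the same bound follows from $\mathrm P\neq\mathrm{NP}$. We answer all three, in the following models.

\begin{definition}[Access to the facility cost function]
In the \emph{value-oracle model}, an algorithm knows the metric and learns about $g$ only by adaptively asking for values $g(S)$. Lower bounds in this model count queries and place no limit on computation. In the \emph{circuit model}, the input includes a Boolean circuit that evaluates $g$.
\end{definition}

\subsection{Our results}

Our main result is that the threshold for SFL is $(1+o(1))\log\log n$ in both models. Write $\LP\le\OPT$ for the value of the configuration LP.

\begin{theorem}[Upper bound for SFL]\label{thm:upper}
A deterministic polynomial-time algorithm with a value oracle finds an assignment of cost at most
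\[
 \bigl(\log\log n+O(\log\log\log n)\bigr)\cdot\LP.
\]
\end{theorem}

\begin{theorem}[Lower bounds for SFL]\label{thm:lower}
There is a constant $\beta$ such that the following hold for $\alpha(n)\coloneqq\log\log n-\beta\log\log\log n$, even when $g$ is a matroid rank function.
\begin{enumerate}
\item In the circuit model, approximating $\OPT$ within factor $\alpha(n)$ is NP-hard.
\item Let $n$ be large and $Q\coloneqq\exp(n^{1-1/\log\log n})$. For every randomized algorithm making at most $Q$ value queries, there is an instance with $n$ clients and at most $n$ facilities on which it achieves factor $\alpha(n)$ with probability at most $1/Q$.
\item For every large $n$, some instance with $n$ clients has $\OPT/\LP\geq\alpha(n)$.
\end{enumerate}
\end{theorem}

Since $2^n$ queries reveal all of $g$, the exponent $1-o(1)$ in (ii) is optimal. We do not determine the coefficient, or the sign, of the term of order $\log\log\log n$.

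Theorem~\ref{thm:upper} follows from a general theorem on rounding fractional assignments to points of a line (Theorem~\ref{thm:line}). That theorem also gives an $O(\log\log\log T)$-approximation for submodular joint replenishment (Corollary~\ref{cor:jrp}), where Bosman and Olver~\cite{BO20} had obtained $O(\log\log T)$.

\subsection{Overview of techniques}

The algorithm of~\cite{Abbasi} has two stages. The first samples from the LP at rate $\log\log n$ and misses each client with probability at most $1/\log n$. The missed clients can therefore afford a tree embedding, and the second stage rounds on the tree at a further cost of $O(\log\log n)\cdot\LP$. We keep this outline and make the second stage exponentially cheaper, so that only the sampling contributes to the leading term.

After the leaves of the tree are ordered, each client has to be served inside an interval of a line with $n$ points. The rounding step of~\cite{BO20} loses a factor $O(\log H)$ if the fractional mass of every client can be gathered in one place in $H$ rounds, and merging dyadic intervals takes about $\log n$ rounds. We gather a constant fraction of the mass in $O(\log\log n)$ rounds. To do so, we first move half of each client's mass onto one root-to-leaf path of the dyadic tree, at no cost. The client then only has to choose a depth. On the $O(\log n)$ depths we use a second dyadic decomposition, swept once upward and once downward. The downward sweep separates clients that had been merged, which can raise the cost. The key estimate charges all these increases to one telescoping sum.

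For the lower bounds, we turn a set system into an SFL instance in which leaving an element uncovered has relative price $(\log n)^{1-o(1)}$. If $t$ times the intended number of sets still miss about an $e^{-t}$ fraction of the elements, the best choice is $t\approx\log\log n$. We use a version of the sparse rank function of~\cite{ENN} in which every set has large rank, so that overlaps between sets cost only a factor $1-o(1)$. Two further ingredients give NP-hardness. The required expansion can be imposed deterministically on an arbitrary set system of small degree, and the rank function can be evaluated in polynomial time.

\subsection{Related work}

The closest works are~\cite{Abbasi,BO20,ENN}. Lemma~\ref{lem:peel} is a form of the rounding step of~\cite{BO20}. From~\cite{ENN} we take the capped rank function and its submodularity proof, the truncated graph metric, and the cyclic symmetry, and we use their symmetry-gap theorem as a black box. Matroids built from expanders appear earlier in work of Balcan and Harvey~\cite{BH18}.

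Replacing points of a line by depths in a dyadic tree is an idea from private algorithms for the interior point problem~\cite{BNSV15}, and our two sweeps follow the pattern of a parallel prefix computation~\cite{BK82}. The hardness proof uses Feige's set cover gadget~\cite{Fei98}, applied to projection games as in~\cite{Mos15}, and the generator of Impagliazzo, Nisan, and Wigderson~\cite{INW94}. Our evaluation procedure resembles Viderman's decoder for expander codes~\cite{Vid13}.

\subsection{Organization}

Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:line} proves the rounding theorem, and Section~\ref{sec:upper} applies it to SFL. Section~\ref{sec:lower} proves the lower bounds, using set cover instances constructed in Appendix~\ref{app:cover}.

\section{Preliminaries}\label{sec:prelim}

We write $[m]\coloneqq\{1,\dots,m\}$. For $x\in\Rp^\C$, the vector $x|_S$ agrees with $x$ on $S$ and is zero elsewhere, and $\{x>\theta\}\coloneqq\{c:x(c)>\theta\}$. The minimum $x\wedge\theta$ and the positive part $(x-\theta)^+$ are taken coordinatewise. A \emph{dyadic interval} is a set of integers $[j2^h,(j+1)2^h)$. If a dyadic interval $I$ is not a singleton, $I'$ and $I''$ denote its first and second halves.

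\subsection{Submodular functions and the configuration LP}

A \emph{polymatroid} is a monotone submodular function $g$ with $g(\varnothing)=0$. It is subadditive. It is a matroid rank function if it is integer-valued and $g(S)\le|S|$ for all $S$. The marginal value $g(A\mid B)\coloneqq g(A\cup B)-g(B)$ is nonincreasing in $B$, and the contraction $g^B\coloneqq g(\,\cdot\mid B)$ is again a polymatroid.

The \emph{Lov\'asz extension} $\hat g(x)\coloneqq\int_0^\infty g(\{x>\theta\})\,d\theta$ of a polymatroid is monotone, positively homogeneous, and subadditive on $\Rp^\C$~\cite{Lov83}. Splitting the integral gives
\begin{equation}\label{eq:split}
 \hat g(x)=\hat g(x\wedge\theta)+\hat g((x-\theta)^+)\qquad(\theta\ge0).
\end{equation}

The \emph{configuration LP} chooses for every facility $f$ a probability distribution on sets $S\subseteq\C$, so that every client is covered with total mass one. It minimizes the sum over $f$ of the expectation of $g(S)+\sum_{c\in S}\dist(c,f)$, and it can be solved in polynomial time~\cite{Abbasi}. Let $x_f(c)$ be the probability that the set at $f$ contains $c$ in an optimal solution. Then $\sum_fx_f=\one$, and convexity of $\hat g$ gives $\Fac+\Con\le\LP$, where
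\begin{equation}\label{eq:lp}
 \Fac\coloneqq\sum_f\hat g(x_f),\qquad \Con\coloneqq\sum_{f,c}x_f(c)\dist(c,f).
\end{equation}

\subsection{Tree embeddings and expanders}

We use the derandomized form of the tree embedding theorem.

\begin{theorem}[\cite{FRT04}]\label{thm:frt}
Given a metric on at most $n$ points and weights $w_{uv}\ge0$ on pairs of points, one can find in deterministic polynomial time an ultrametric $\rho\ge\dist$ with
$\sum w_{uv}\rho(u,v)\le O(\log n)\sum w_{uv}\dist(u,v)$.
\end{theorem}

The balls of an ultrametric form a laminar family, so its points can be ordered to make every ball an interval.

An \emph{$\eta$-expander} is a regular multigraph, with loops allowed, whose normalized adjacency matrix has norm at most $\eta$ on vectors of mean zero. For $\eta\le1/2$, one can construct $\eta$-expanders on any number $m$ of vertices in time polynomial in $m/\eta$, with a degree between $\eta^{-1}$ and $\eta^{-O(1)}$ that depends only on $\eta$. To obtain them, take powers of a constant-degree family~\cite[Section~2]{Din07}. By the expander mixing lemma, a uniform directed edge $(u,v)$ satisfies
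\begin{equation}\label{eq:mixing}
 \bigl|\Pr[u\in A,\ v\in B]-ab\bigr|\le\eta\sqrt{ab}
\end{equation}
for all vertex sets $A,B$ of densities $a,b$.

\section{Rounding on a line}\label{sec:line}

This section proves the following theorem. Later sections use only its statement.

\begin{theorem}[Line rounding]\label{thm:line}
Let $g$ be a polymatroid on $\C$, and let $x_0,\dots,x_{T-1}\in\Rp^\C$ sum to $\one$. Call the smallest interval containing $\{t:x_t(c)>0\}$ the \emph{window} of $c$. In deterministic polynomial time one can find a map $\sigma$ that sends every client to a point of its window and satisfies
\[
 \sum_tg(\sigma^{-1}(t))\le O(\log\log\log T)\sum_t\hat g(x_t).
\]
\end{theorem}

\subsection{From a line to a chain of polymatroids}

We reduce Theorem~\ref{thm:line} to a problem with only $O(\log T)$ positions, in which the cost function depends on the position.

\begin{definition}[Chain]
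Polymatroids $G_0,\dots,G_D$ on $\C$ form a \emph{chain} if $G_i(A\mid B)\le G_j(A\mid B)$ for all $i\le j$ and $A,B\subseteq\C$. In particular, $G_i\le G_j$.
\end{definition}

\begin{proposition}[Chain rounding]\label{prop:chain}
Let $G_0,\dots,G_D$ be a chain with $D=2^H$. Let $y_0,\dots,y_{D-1}\in\Rp^\C$ sum to $\one$, and put $s_c\coloneqq\min\{i:y_i(c)>0\}$. In deterministic polynomial time one can find $\phi\colon\C\to\{0,\dots,D\}$ with $\phi(c)\ge s_c$ for all $c$ and
\[
 \sum_iG_i(\phi^{-1}(i))\le96\lceil\log(H+2)\rceil\sum_i\hat G_i(y_i).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:line} from Proposition~\ref{prop:chain}]
Add zero vectors so that $T=2^h$. The dyadic intervals $J\subseteq[0,T)$ form a binary tree of depth $h$. Put $x_J\coloneqq\sum_{t\in J}x_t$. Let $u_J\coloneqq x_J$ if $J$ is a singleton, and $u_J\coloneqq(x_{J'}\wedge\frac12)+(x_{J''}\wedge\frac12)$ otherwise. The \emph{overflow} at $J$ is $o_J\coloneqq(u_J-\frac12)^+$. Since $u_J\wedge\frac12=x_J\wedge\frac12$, we have
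\[
 o_J=u_J-(x_J\wedge\tfrac12),\qquad
 \hat g(o_J)=\hat g(u_J)-\hat g(x_J\wedge\tfrac12),
\]
the latter by~\eqref{eq:split}. Sum over all $J$, bounding $\hat g(u_J)$ by subadditivity. Both sums telescope, and we obtain
\begin{equation}\label{eq:overflow}
 \sum_Jo_J=\tfrac12\one,\qquad\sum_J\hat g(o_J)\le\sum_t\hat g(x_t).
\end{equation}

Fix a client $c$. The intervals with $x_J(c)>\frac12$ are nested. In the smallest one, choose a point $\ell_c$ with $x_{\ell_c}(c)>0$. Let $J_c$ be the smallest dyadic interval containing the window of $c$. If $o_J(c)>0$, then $x_J(c)>\frac12$, and either $J$ is a singleton or $c$ has mass in both halves of $J$. Hence
\begin{equation}\label{eq:path}
 o_J(c)>0\quad\Longrightarrow\quad\ell_c\in J\subseteq J_c.
\end{equation}
Let $\C_J\coloneqq\{c:\ell_c\in J\}$, and for $0\le i\le h$ define
\[
 G_i(S)\coloneqq\sum_{J\text{ of depth }i}g(S\cap\C_J),\qquad
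 y_i\coloneqq2\sum_{J\text{ of depth }i}o_J.
\]
Let $D=2^H$ be the least power of two above $h$, and put $G_i\coloneqq G_h$ and $y_i\coloneqq0$ for $i>h$. The marginal $G_i(\{c\}\mid S)$ equals $g(\{c\}\mid S\cap\C_J)$, where $J\ni\ell_c$ has depth $\min\{i,h\}$. It is nondecreasing in $i$, so the $G_i$ form a chain. By~\eqref{eq:path}, $o_J$ is supported on $\C_J$. Thus~\eqref{eq:overflow} gives $\sum_iy_i=\one$ and $\sum_i\hat G_i(y_i)\le2\sum_t\hat g(x_t)$.

Apply Proposition~\ref{prop:chain}, and send $c$ to the interval $J\ni\ell_c$ of depth $\min\{\phi(c),h\}$. The sets $S_J$ of clients sent to the intervals satisfy $\sum_Jg(S_J)\le\sum_iG_i(\phi^{-1}(i))$. For $c\in S_J$, we have $J\subseteq J_c$ by $\phi(c)\ge s_c$ and~\eqref{eq:path}. If $J\ne J_c$, the window of $c$ meets $J$ without being contained in it, so it contains the first or the last point of $J$. If $J=J_c$, the window is the singleton $J$ or contains the last point of $J'$. Three points therefore suffice to serve $S_J$, at cost at most $3g(S_J)$. Finally, $H=O(\log\log T)$.
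\end{proof}

\subsection{Peeling and splitting}

Fix the data of Proposition~\ref{prop:chain}, and put
\[
 \lambda\coloneqq8\lceil\log(H+2)\rceil,\qquad Z\coloneqq\sum_i\hat G_i(y_i).
\]
The first lemma serves all clients with large mass at one position and charges most of the cost to the decrease in fractional cost.

\begin{lemma}[Peeling; cf.~\cite{BO20}]\label{lem:peel}
For every polymatroid $G$ and $z\in\Rp^\C$ there is $\theta\in[0,\frac18]$ such that $S\coloneqq\{z>\theta\}$ satisfies
\[
 G(S)\le\lambda\Bigl(\hat G(z)-\hat G(z|_{\C\setminus S})+\frac{\hat G(z)}{H+1}\Bigr).
\]
\end{lemma}
\begin{proof}
The function $\psi(\theta)\coloneqq\hat G((z-\theta)^+)+\hat G(z)/(H+1)$ is piecewise linear with right derivative $-G(\{z>\theta\})$. If $G(\{z>\theta\})>\lambda\psi(\theta)$ throughout $[0,\frac18]$, then
$\psi(\frac18)<e^{-\lambda/8}\psi(0)\le\hat G(z)/(H+1)$, which is impossible. So $G(S)\le\lambda\psi(\theta)$ for some $\theta$. Since $z|_{\C\setminus S}\le z\wedge\theta$, the claim follows from~\eqref{eq:split}.
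\end{proof}

Such a set is found by trying the at most $n+1$ level sets of $z$.

For a dyadic interval $I\subseteq[0,D)$, define
\[
 y_I\coloneqq\sum_{i\in I}y_i,\qquad w_I\coloneqq y_I\wedge\tfrac34,\qquad
 B_I\coloneqq\{c:y_I(c)\ge\tfrac34\}.
\]
If $I=[a,b)$ has halves $I'=[a,m)$ and $I''=[m,b)$, put
\[
 \Delta_I\coloneqq\hat G_a(w_{I'})+\hat G_m(w_{I''})-\hat G_a(w_I).
\]
This is nonnegative because $w_I\le w_{I'}+w_{I''}$ and $G_a\le G_m$. Telescoping gives $\sum_I\Delta_I\le Z$. The next lemma shows that $\Delta_I$ pays for distributing any vector held at $b$ to the right ends $m$ and $b$ of the two halves.

\begin{lemma}[Splitting]\label{lem:splitting}
For $I$ as above and every $z\in[0,1]^\C$,
\[
 \hat G_m\bigl((z+y_{I''})|_{B_{I'}}\bigr)+\hat G_b(z|_{B_{I''}})\le\hat G_b(z)+5\Delta_I.
\]
\end{lemma}
\begin{proof}
By subadditivity, it suffices to show
\begin{align}
 \hat G_m(y_{I''}|_{B_{I'}})&\le\Delta_I,\label{eq:new}\\
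 \hat G_m(z|_{B_{I'}})+\hat G_b(z|_{B_{I''}})&\le\hat G_b(z)+4\Delta_I.\label{eq:old}
\end{align}

For~\eqref{eq:new}, write $B\coloneqq B_{I'}$. The level sets of $w_I$ and $w_{I'}$ contain $B$ at thresholds below $\frac34$ and are empty at all other thresholds. Hence
\begin{align*}
 \hat G_a(w_I)-\hat G_a(w_{I'})
 &=\widehat{G_a^B}(w_I)-\widehat{G_a^B}(w_{I'})\\
 &\le\widehat{G_a^B}(w_{I''})
 \le\widehat{G_m^B}(w_{I''})
 \le\hat G_m(w_{I''})-\hat G_m(w_{I''}|_B).
\end{align*}
The inequalities use $w_I\le w_{I'}+w_{I''}$, the chain property, and $G_m(S\mid B)\le G_m(S)-G_m(S\cap B)$, in this order. On $B$ we have $y_{I''}\le\frac14$ and thus $w_{I''}=y_{I''}$. This proves~\eqref{eq:new}.

For~\eqref{eq:old}, let $\theta\in[\frac12,\frac34)$. The sets $A'\coloneqq\{y_{I'}>\theta\}\supseteq B_{I'}$ and $A''\coloneqq\{y_{I''}>\theta\}\supseteq B_{I''}$ are disjoint. Put
\[
 \kappa(\theta)\coloneqq G_a(A')+G_m(A'')-G_a(A'\cup A'').
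\]
For any $S\subseteq\C$, with $S'\coloneqq S\cap B_{I'}$ and $S''\coloneqq S\cap B_{I''}$, we have
\begin{align*}
 G_b(S)-G_b(S'')\ge G_b(S'\mid S'')&\ge G_m(S'\mid A'')\\
 &=G_m(S')+G_m(A''\mid S')-G_m(A'')\\
 &\ge G_m(S')+G_a(A''\mid A')-G_m(A'')=G_m(S')-\kappa(\theta).
\end{align*}
Integrating over the level sets $S=\{z>t\}$, $t\in[0,1]$, gives~\eqref{eq:old} with $\kappa(\theta)$ in place of $4\Delta_I$.

It remains to choose $\theta$. Let $q'\coloneqq(w_{I'}-\frac12)^+$ and $q''\coloneqq(w_{I''}-\frac12)^+$. These vectors have disjoint supports, and
\[
 \hat G_a(w_I)\le\hat G_a(w_{I'}\wedge\tfrac12)+\hat G_m(w_{I''}\wedge\tfrac12)+\hat G_a(q'+q'').
\]
By~\eqref{eq:split}, therefore,
\[
 \Delta_I\ge\hat G_a(q')+\hat G_m(q'')-\hat G_a(q'+q'')=\int_{1/2}^{3/4}\kappa(\theta)\,d\theta,
\]
and some $\theta$ has $\kappa(\theta)\le4\Delta_I$.
\end{proof}

\subsection{The two sweeps}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
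We first show that every client $c$ has a dyadic interval $I_c=[a,b)$ of one of two types:
\begin{enumerate}
\item $a\ge s_c$ and $y_{I_c}(c)>\frac18$;
\item $c\in B_{I_c}$ and $\sum_{i\ge b}y_i(c)>\frac18$.
\end{enumerate}
Let $I=[a,b)$ be the smallest dyadic interval with $s_c\in I$ and $c\in B_I$. If $I$ is a singleton, it has type~(i). Otherwise $s_c\in I'$, as $s_c\in I''$ would give $y_{I''}(c)=y_I(c)$. Minimality then gives $y_{I'}(c)<\frac34$, so $y_{I''}(c)+\sum_{i\ge b}y_i(c)>\frac14$. Hence $I''$ has type~(i) or $I$ has type~(ii). Fix one interval and its type for each client.

A \emph{sweep} has $H+1$ rounds, one for each interval length. In a round, every dyadic interval $I$ of that length holds a vector $z_I$ at a position $p(I)$. We apply Lemma~\ref{lem:peel} to $G_{p(I)}$ and $z_I$ to get a set $S_I$, assign its still unassigned clients to $p(I)$, and put $z_I^-\coloneqq z_I|_{\C\setminus S_I}$. Let $\Pi_j$ and $\Pi_j^-$ be the sums of $\hat G_{p(I)}(z_I)$ and of $\hat G_{p(I)}(z_I^-)$ in round $j$. Suppose that $\Pi_0\le W_0$ and $\Pi_j\le\Pi_{j-1}^-+W_j$ for nonnegative numbers $W_j$ with sum $W$. Then every $\Pi_j$ is at most $W$, and so is $\sum_j(\Pi_j-\Pi_j^-)$. Lemma~\ref{lem:peel} gives
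\begin{equation}\label{eq:sweep}
 \sum_IG_{p(I)}(S_I)\le2\lambda W.
\end{equation}

The \emph{upward sweep} starts at the singletons and uses $p([a,b))\coloneqq a$. Let $E_I$ be the set of clients of type~(i) with $I\subseteq I_c$, and put
\[
 z_{\{i\}}\coloneqq y_i|_{E_{\{i\}}},\qquad z_I\coloneqq(z_{I'}^-+z_{I''}^-)|_{E_I}.
\]
We have $\Pi_0\le Z$, and $\Pi_j\le\Pi_{j-1}^-$ by subadditivity and $G_a\le G_m$. So we may take $W=Z$. Every $c\in S_I$ lies in $E_I$, whence $p(I)\ge s_c$. If a client of type~(i) is unassigned when $I_c$ is reached, then $z_{I_c}(c)=y_{I_c}(c)>\frac18$, so it lies in $S_{I_c}$.

The \emph{downward sweep} starts with $z_{[0,D)}\coloneqq0$ and uses $p([a,b))\coloneqq b$. Put
\[
 z_{I'}\coloneqq(z_I^-+y_{I''})|_{B_{I'}},\qquad z_{I''}\coloneqq z_I^-|_{B_{I''}}.
\]
By induction, $z_I\le(\sum_{i\ge b}y_i)|_{B_I}\le\one$ for $I=[a,b)$, and the first inequality is tight at unassigned clients. Hence all remaining clients, which have type~(ii), get assigned. Every $c\in S_I$ lies in $B_I$, whence $s_c<b=p(I)$. By Lemma~\ref{lem:splitting} we may take $W=5\sum_I\Delta_I\le5Z$.

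By~\eqref{eq:sweep} and subadditivity, the two sweeps cost at most $12\lambda Z$ together.
\end{proof}

\subsection{An application to joint replenishment}

In submodular joint replenishment, demands for items over $T$ periods are met by orders placed no later than the demand. An order costs a polymatroid function $f$ of its set of items, and stock incurs holding costs; see~\cite[Section~2]{BO20}.

\begin{corollary}[Joint replenishment]\label{cor:jrp}
Submodular joint replenishment has a polynomial-time $O(\log\log\log T)$-approximation.
\end{corollary}
\begin{proof}
Nagarajan and Shi~\cite{NS16} reduce the problem, at a constant-factor loss, to the following task (see also~\cite[Section~2]{BO20}). Each item has a collection of time windows, and we are given weights $y_{t,S}\ge0$ with $\sum_{t\in J}\sum_{S\ni v}y_{t,S}\ge1$ for each item $v$ and each of its windows $J$. We must order every item in each of its windows, and the cost is compared with $\sum_{t,S}y_{t,S}f(S)$.

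Take the pairs $(v,J)$ as clients, and let $g$ of a set of pairs be $f$ of their items. Put $x_t(v,J)\coloneqq\sum_{S\ni v}y_{t,S}$ for $t\in J$ and zero otherwise, and scale each client down to total mass one. Then $\hat g(x_t)\le\sum_Sy_{t,S}f(S)$, and Theorem~\ref{thm:line} applies.
\end{proof}

\section{Upper bound for submodular facility location}\label{sec:upper}

Let $x_f$, $\Fac$, and $\Con$ be as in~\eqref{eq:lp}. We first compute an assignment with very small facility cost. It will serve the clients that sampling does not place well.

\begin{lemma}[Backup assignment]\label{lem:backup}
In deterministic polynomial time one can find an assignment $\sigma_0$ with facility cost $O(\log\log\log n)\,\Fac$ and connection cost $O(\log n)\,\Con$.
\end{lemma}
\begin{proof}
Let $X$ be the set of client locations, and let $p(f)\in X$ be nearest to $f$. Then $\dist(c,p(f))\le2\dist(c,f)$ for all $c$. Theorem~\ref{thm:frt} gives an ultrametric $\rho\ge\dist$ on $X$ for which the radii $r_c\coloneqq2\sum_fx_f(c)\rho(c,p(f))$ sum to $O(\log n)\,\Con$. Order $X$ so that all $\rho$-balls are intervals.

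Move each vector $x_f$ to $p(f)$. By Markov's inequality, at least half the mass of $c$ now lies in the closed $\rho$-ball of radius $r_c$ around $c$. Delete its other mass and rescale to one. The vector at $v\in X$ is then at most $2\sum_{f:p(f)=v}x_f$, so the Lov\'asz extensions sum to at most $2\,\Fac$. Theorem~\ref{thm:line} sends each client $c$ to a point $v_c$ in its ball, at facility cost $O(\log\log\log n)\,\Fac$.

Finally, forward all clients sent to $v$ to one facility nearest to $v$. By subadditivity, the facility cost does not increase. Client $c$ travels at most $r_c+\min_f\dist(v_c,f)\le2r_c+\min_f\dist(c,f)$, and these bounds sum to $O(\log n)\,\Con$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $t\coloneqq\lceil\log\log n\rceil$. Independently for each $f$, draw $\theta_f$ uniformly from $[0,1]$ and put $S_f\coloneqq\{tx_f>\theta_f\}$. Assign $c$ to the nearest facility in $\{\sigma_0(c)\}\cup\{f:c\in S_f\}$, and let $d_c$ be its distance. The cost is at most the facility cost of $\sigma_0$ plus
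\[
 \Psi\coloneqq\sum_fg(S_f)+\sum_cd_c.
\]
We have $\E\,g(S_f)\le t\hat g(x_f)$. Let $\mu_c(s)\in[0,1]$ be the mass of $c$ on facilities within distance $s$. The probability that none of their sets contains $c$ is at most $e^{-t\mu_c(s)}$, which by convexity is at most $1-\mu_c(s)+e^{-t}$. Integrating over $0\le s\le\dist(c,\sigma_0(c))$ gives
\[
 \E\,d_c\le\sum_fx_f(c)\dist(c,f)+e^{-t}\dist(c,\sigma_0(c)).
\]
Thus $\E\,\Psi\le t\,\Fac+O(1)\,\Con$ by Lemma~\ref{lem:backup}.

Each $S_f$ takes at most $n+1$ values. After some of these sets are fixed, the conditional expectation of $\Psi$ is computable in polynomial time, because each $\Pr[d_c>s]$ is a product over facilities. The method of conditional expectations therefore finds an outcome with $\Psi\le\E\,\Psi$. Its cost is at most $(t+O(\log\log\log n))\,\Fac+O(1)\,\Con$.
\end{proof}

\section{Lower bounds for submodular facility location}\label{sec:lower}

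All three parts of Theorem~\ref{thm:lower} come from one construction. We apply it to hard set cover instances for part~(i), and to a symmetric set system for parts~(ii) and~(iii).

\subsection{From set systems to SFL}\label{sec:construction}

A \emph{set system} $(E,V)$ is an indexed family $V$ of subsets of $E$. It has \emph{degree at most $k$} if every set has at most $k$ elements and every element lies in at most $k$ sets.

Fix an integer constant $a\ge1$, and let $L$ be a large integer, which will be about $\log\log n$. The input to the construction consists of
\begin{itemize}
\item a set system $(E,V)$ of degree at most $k$, where $2\le k\le\exp(L^a)$ is a power of two;
\item an integer $1\le\tau\le|E|$, the intended size of a cover;
\item for each $u\in E$, distinct indices $i(u,v)\in\Z_k$ for the sets $v\ni u$.
\end{itemize}
Put
\[
 P\coloneqq\lfloor e^L/L^{2a+2}\rfloor,\qquad p\coloneqq\frac P{2L},\qquad\eta\coloneqq\frac1{Pk^2},
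\]
so that $L-O(\log L)\le\log p\le L$. Our goal is an instance whose costs follow the prize-collecting objective
\[
 \val(w)\coloneqq\frac1\tau\sum_{v\in V}w_v+\frac p{|E|}\sum_{u\in E}\prod_{v\ni u}(1-w_v)\qquad(w\in[0,1]^V).
\]

\subsubsection{An expanding copy of the set system}

\begin{lemma}[Generator; cf.~\cite{INW94}]\label{lem:inw}
There is an integer $q\ge P$, depending only on $k$ and $\eta$, with $\log q=O(L^{2a})$ and the following property. For every $m$, one can construct in time polynomial in $kqm$ a set $\Omega$ of size $qm$ and $q$-to-one maps $X_i\colon\Omega\to[m]$, $i\in\Z_k$, such that for uniform $\omega\in\Omega$ and all sets $A_i\subseteq[m]$, of densities $a_i$,
\begin{enumerate}
\item $\Pr[X_i(\omega)\in A_i,\ X_j(\omega)\in A_j]\le a_ia_j+\eta\sqrt{a_ia_j}$ whenever $i\ne j$;
\item $\bigl|\Pr[X_i(\omega)\in A_i\text{ for all }i]-\prod_ia_i\bigr|\le(k-1)\eta$.
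\end{enumerate}
\end{lemma}
\begin{proof}
Start with $\Omega=[m]$ and the identity map, and repeat the following step $\log_2k$ times. Replace $\Omega$ by the set of directed edges of an $\eta$-expander on $\Omega$, and replace each map by two, its evaluations at the tail and at the head. Tail and head are both uniform, so the maps stay uniform and (i) persists for pairs on the same side. For pairs on different sides, (i) follows from~\eqref{eq:mixing}. Also by~\eqref{eq:mixing}, an error $\varepsilon$ in (ii) becomes at most $2\varepsilon+\eta$. Finally, $q\ge1/\eta$ and $\log q=O(\log k\cdot\log(1/\eta))$.
\end{proof}

Set
\[
 K\coloneqq(k^2q)^P,\quad M\coloneqq(kq+1)K,\quad m\coloneqq\frac M\eta,\quad
 r\coloneqq\Bigl\lceil\frac{Lq|E|}{P\tau}\Bigr\rceil,\quad Y\coloneqq r\tau m.
\]
The clients are $\C\coloneqq E\times\Omega$ and the facilities are $\F\coloneqq V\times[m]$. The parameters satisfy
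\begin{equation}\label{eq:params}
 r\ge\frac{Lq}P\ge L,\qquad
 \frac{L|\C|}P\le Y\le\frac{|\C|}p,\qquad
 \log(kqm)=O(e^L/L^2).
\end{equation}
To the facility $f=(v,x)$ we attach the set
\[
 U_f\coloneqq\{(u,\omega):u\in v,\ X_{i(u,v)}(\omega)=x\}
\]
of at most $kq$ clients. For $W\subseteq\F$, let $U(W)\coloneqq\bigcup_{f\in W}U_f$. The \emph{overlap} of $W$ is $\ov(W)\coloneqq\sum_{f\in W}|U_f|-|U(W)|$, and its \emph{density vector} $w$ has entries $w_v\coloneqq|W\cap(\{v\}\times[m])|/m$. Call $W$ \emph{admissible} if $|W|\le M$.

\begin{lemma}[Small overlap]\label{lem:overlap}
Every admissible $W$ has $\ov(W)\le r|W|/L$.
\end{lemma}
\begin{proof}
A client in $j\ge1$ of the sets contributes $j-1\le\binom j2$ to the overlap. All densities are at most $M/m=\eta$. Fix $u$ and distinct $v,v'\ni u$. By Lemma~\ref{lem:inw}(i), the fraction of $\omega$ for which $(u,\omega)$ is covered by members of $W$ over both $v$ and $v'$ is at most $2\eta\sqrt{w_vw_{v'}}\le\eta(w_v+w_{v'})$. Each $v$ occurs with at most $k^2$ choices of $(u,v')$. Hence
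$\ov(W)\le qm\eta k^2\sum_vw_v=q|W|/P\le r|W|/L$.
\end{proof}

\subsubsection{The rank function and its evaluation}

Following~\cite{ENN}, with rank $r$ per set in place of $3$, define
\[
 \Phi(S,W)\coloneqq|S\cup U(W)|-\sum_{f\in W}(|U_f|-r),\qquad
 g(S)\coloneqq\min\Bigl\{K,\min_{W\text{ admissible}}\Phi(S,W)\Bigr\}.
\]
The function $\Phi$ is a coverage function plus a modular function, so it is submodular on $\C\sqcup\F$. Since $\Phi(S,W)=|S\setminus U(W)|+r|W|-\ov(W)$, Lemma~\ref{lem:overlap} gives
\begin{equation}\label{eq:phi}
 \Phi(S,W)\ge|S\setminus U(W)|+(1-1/L)\,r|W|\qquad(W\text{ admissible}).
\end{equation}
If $g(S)<K$, we call an admissible $W$ with $\Phi(S,W)=g(S)$ a \emph{minimizing witness} for $S$. By~\eqref{eq:phi}, it has fewer than $K$ members.

\begin{lemma}[Properties of $g$]\label{lem:rank}
The function $g$ is a matroid rank function with $g(U_f)\le r$ for all $f$. It can be evaluated in time polynomial in $|\C|+|\F|$.
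\end{lemma}
\begin{proof}
It is integer-valued, monotone, and nonnegative. The choices $W=\varnothing$ and $W=\{f\}$ give $g(S)\le|S|$ and $g(U_f)\le r$. If one of two sets has value $K$, the submodular inequality for them follows from monotonicity and $g\le K$. Otherwise the union and intersection of their minimizing witnesses are admissible, and the inequality follows from submodularity of $\Phi$.

We turn to the evaluation of $g(S)$. If $g(S)<K$, then~\eqref{eq:phi} gives $|S|<K+kqK=M$. So we may return $K$ whenever $|S|\ge M$. Otherwise start with $Z\coloneqq\varnothing$. As long as some $f\notin Z$ has $|U_f\cap(S\cup U(Z))|\ge r/2$, add it to $Z$. Each addition raises $\Phi(S,Z)$ by at most $r/2$. While $Z$ is admissible, \eqref{eq:phi} thus gives $\frac34r|Z|\le|S|+\frac12r|Z|$, and so $|Z|\le|S|<M$. Hence $Z$ stays admissible until the process stops.

Now let $W$ be admissible and $W'\coloneqq W\setminus Z$. By submodularity, Lemma~\ref{lem:overlap}, and the stopping rule,
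\begin{align*}
 \Phi(S,W)-\Phi(S,W\cap Z)&\ge\Phi(S,Z\cup W')-\Phi(S,Z)\\
 &=r|W'|-\ov(W')-|U(W')\cap(S\cup U(Z))|\ge0.
\end{align*}
The minimum over admissible sets therefore equals the minimum over all subsets of $Z$. This is an unconstrained submodular minimization problem, solvable in polynomial time~\cite{GLS81}.
\end{proof}

\subsubsection{The metric and the cost of assignments}

Form a bipartite graph by joining each client $(u,\omega)$ to the facilities $(v,X_i(\omega))$ for all $v\ni u$ and \emph{all} $i\in\Z_k$. Its degrees are at most $k^2q$, and $f$ is adjacent to every client of $U_f$. Give each edge length $1/P$, and let $\dist$ be the shortest-path metric truncated at $1$.

\begin{lemma}[Cheap and expensive assignments]\label{lem:cost}
\leavevmode
\begin{enumerate}
\item If $\tau$ sets of $V$ cover $E$, then $\OPT\le(1+1/L)Y$.
\item Given an assignment, let $S_f$ be the set of clients assigned to $f$ at distance less than $1$. Then $g(S_f)<K$. Choose any minimizing witnesses $W_f$ for the sets $S_f$, and let $w$ be the density vector of $W\coloneqq\bigcup_fW_f$. If $\val(w)\ge\log p-3$, the assignment costs at least $(\log p-5)Y$.
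\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the sets $U_f$ of the $\tau m$ facilities over the cover contain all clients. Assigning clients accordingly costs at most $r\tau m+|\C|/P\le(1+1/L)Y$.

For (ii), the clients of $S_f$ are fewer than $P$ edges away from $f$, so $g(S_f)\le|S_f|<(k^2q)^P=K$. A client outside $U(W)$ either pays distance $1$ or lies in some $S_f\setminus U(W_f)$. By monotonicity and~\eqref{eq:phi}, the cost is at least
\[
 (1-1/L)\bigl(r|W|+|\C\setminus U(W)|\bigr).
\]
Here $r|W|=Y\sum_vw_v/\tau$. By Lemma~\ref{lem:inw}(ii), the fraction of clients outside $U(W)$ is at least $|E|^{-1}\sum_u\prod_{v\ni u}(1-w_v)-k\eta$. Since $|\C|\ge pY$ and $pk\eta\le1$, the cost is at least $(1-1/L)(\val(w)-1)Y$. The claim follows from $\log p\le L$.
\end{proof}

In the applications we \emph{pad} instances to a prescribed number of clients. The added clients are loops of the matroid and are located at a facility, so they change neither $\OPT$ nor $\LP$.

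\subsection{Computational hardness}

We need a form of Feige's theorem with subconstant error and controlled degree. It is proved in Appendix~\ref{app:cover}.

\begin{lemma}[Hard set systems]\label{lem:cover}
There are a constant $a$ and a deterministic polynomial-time reduction with the following property. Given a 3SAT formula of large size $s$, with $L\coloneqq\lceil\log\log s\rceil$, it produces an input to the construction of Section~\ref{sec:construction} such that
\begin{enumerate}
\item if the formula is satisfiable, then $\tau$ sets cover $E$;
\item otherwise, for all $0\le t\le L$, any $t\tau$ sets leave at least $e^{-t-4}|E|$ elements uncovered.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Apply the construction to the output of Lemma~\ref{lem:cover}. By~\eqref{eq:params} we have $kqm=s^{o(1)}$, so this takes polynomial time, and Lemma~\ref{lem:rank} yields a circuit for $g$ in polynomial time. Pad the instance so that $n$ is a fixed power of $s$. Then $\log\log n=L+O(1)$.

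If the formula is satisfiable, $\OPT\le(1+1/L)Y$. Suppose it is not. The function $\val$ is multilinear, so it attains its minimum at a $0/1$ vector, say with $t\tau$ ones. If $t>L$, the value is at least $\log p$. Otherwise it is at least $t+pe^{-t-4}\ge\log p-3$, by $e^x\ge1+x$. Lemma~\ref{lem:cost} gives $\OPT\ge(\log p-5)Y$. The two cases differ by a factor of at least $\log p-6=L-O(\log L)$, which exceeds $\alpha(n)$ for a large enough constant $\beta$.
\end{proof}

\subsection{The oracle lower bound and the integrality gap}

We use the following special case of the results of Elmachtoub, Natura, and Neuwohner.

\begin{theorem}[Symmetry gaps {\cite[Section~3]{ENN}}]\label{thm:enn}
Consider an SFL instance with clients $\C_0$, facilities $\F$, a matroid rank function $g$, and optimum $\OPT_0$. Let a permutation group on $\C_0$ preserve $g$ and the distance to each facility. Let $\OPT_{\rm sym}$ be the least cost of an assignment that is constant on every orbit.
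\begin{enumerate}
\item Suppose $\alpha\ge1$ and $\nu>0$ satisfy $\alpha(\OPT_0+\nu)<\OPT_{\rm sym}$, and $R$ and $R\nu/|\C_0|$ are positive integers. For every randomized algorithm making at most $Q$ queries, there is a matroid-rank SFL instance with $R|\C_0|$ clients and facilities $\F$ on which it achieves factor $\alpha$ with probability at most
$2(Q+|\F|)|\C_0|\exp(-2R\nu^2/|\C_0|^2)$.
\item Some matroid-rank SFL instance with $|\C_0|$ clients has $\OPT=\OPT_{\rm sym}$ and $\LP\le\OPT_0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii) and (iii)]
Let $L\coloneqq\lceil\log\log n\rceil$ and $a\coloneqq1$, and let $k$ be the least power of two with $k\ge L^2$. Index both $E$ and $V$ by $\Z_k$, let every set contain every element, and put $\tau\coloneqq1$ and $i(u,v)\coloneqq u-v$. Write $\C_0$ for the clients of the resulting instance. Lemma~\ref{lem:cost}(i) gives $\OPT_0\le(1+1/L)Y$.

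The group $\Z_k$ acts by the shifts $(u,\omega)\mapsto(u+j,\omega)$. Such a shift maps $U_{(v,x)}$ to $U_{(v+j,x)}$, so it preserves $g$. The clients of an orbit have the same neighbors in the graph defining the metric, so the shifts also preserve the distance to each facility.

Consider an assignment that is constant on orbits. Each set $S_f$ of Lemma~\ref{lem:cost} is shift-invariant, so all $k$ shifts of a minimizing witness are minimizing. Their union has at most $kK\le M$ members. By submodularity, a union of two minimizing witnesses is minimizing whenever it is admissible. We may thus choose every $W_f$ to be shift-invariant. Then all densities $w_v$ have a common value $t/k$, and $\val(w)=t+p(1-t/k)^k$. If $t>L$, this is at least $\log p$. If $t\le L$, then
\[
 (1-t/k)^k\ge\exp\Bigl(-\frac t{1-t/k}\Bigr)\ge e^{-t-2},
\]
and so $\val(w)\ge\log p-1$. Lemma~\ref{lem:cost}(ii) gives $\OPT_{\rm sym}\ge(\log p-5)Y$. By~\eqref{eq:params}, $|\F|\le|\C_0|=kqm\le n^{O(1/L^2)}$. Theorem~\ref{thm:enn}(ii) and padding now prove part~(iii).

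For part~(ii), take $\nu\coloneqq|\C_0|/P\le Y/L$ and $\alpha\coloneqq\log p-8=L-O(\log L)$. Then
$\alpha(\OPT_0+\nu)\le(\log p-6)Y<\OPT_{\rm sym}$.
Let $R$ be the largest multiple of $P$ with $R|\C_0|\le n$. Then
\[
 R\nu^2/|\C_0|^2=R/P^2\ge n^{1-O(1/L^2)}\ge2\log Q
\]
for large $n$. Theorem~\ref{thm:enn}(i) bounds the success probability by $2(Q+n)nQ^{-4}\le1/Q$. The bound persists after padding to $n$ clients, because an algorithm can simulate the padding without extra queries.
\end{proof}

\section*{AI methodology statement}
The results and text of this paper were produced by an AI model. The proofs have not been refereed or formally verified.

\appendix
\section{Hard set systems of small degree}\label{app:cover}

This appendix proves Lemma~\ref{lem:cover}. The argument is that of~\cite{Fei98,Mos15}, with the degree tracked explicitly.

\subsection{Projection games}

A \emph{projection game} consists of a bipartite multigraph with sides $A,B$, an alphabet $\Sigma$, and a partial map $\pi_e$ from $\Sigma$ to $\Sigma$ for each edge $e$. A labeling of the vertices satisfies $e$ if $\pi_e$ maps the label of its endpoint in $A$ to the label of its endpoint in $B$. The \emph{value} is the largest fraction of edges satisfied by a labeling.

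\begin{theorem}[\cite{MR10}]\label{thm:mr}
Let $\delta=\delta(s)\le1/2$ satisfy $1/\delta\le(\log\log s)^{O(1)}$. There is a deterministic polynomial-time reduction from 3SAT formulas of size $s$ to projection games with $\log|\Sigma|\le\delta^{-O(1)}$, such that satisfiable formulas give value $1$ and unsatisfiable formulas give value at most $\delta$.
\end{theorem}

\begin{lemma}[Degree reduction]\label{lem:degree}
In Theorem~\ref{thm:mr} we may assume that $|A|=|B|$ and that the graph is regular of degree $(|\Sigma|/\delta)^{O(1)}$, if we relax the bound on the value from $\delta$ to $2\delta$.
\end{lemma}
\begin{proof}
Replace each vertex $v$ by a cloud of copies $(v,e)$, one per incident edge, and put a $(\delta/|\Sigma|)$-expander of degree $d$ on each cloud. For every edge $e=vv'$, join each expander neighbor of $(v,e)$ to each expander neighbor of $(v',e)$, with multiplicity and with constraint $\pi_e$. The new graph is $d^2$-regular, and value $1$ is preserved.

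Given a labeling of the new game, let $\mu_v$ be the distribution of labels on the cloud of $v$, and $\mu_{v,e}$ the distribution on the expander neighbors of $(v,e)$. For each label $\xi$, the spectral bound gives $\E_e|\mu_{v,e}(\xi)-\mu_v(\xi)|\le\delta/|\Sigma|$. The total variation distance between $\mu_{v,e}$ and $\mu_v$ is thus at most $\delta/2$ on average. Labeling each original vertex $v$ independently according to $\mu_v$ therefore loses at most $\delta$ in the expected fraction of satisfied edges.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}

Let $h$ be the least power of two with $h\ge L$, and put $\ell\coloneqq2hL^2$ and $\delta\coloneqq1/(2Lh^2\ell^2)$. Take the game of Lemma~\ref{lem:degree}, whose degree we call $d$. Let $\mathcal Z$ be an $\ell$-wise independent family of functions $\Sigma\to[h]$ with uniform values. Polynomials of degree below $\ell$ over a field of characteristic two give such a family of size at most $(2h|\Sigma|)^\ell$.

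The elements are the tuples $(b,e_1,\dots,e_h,z)$, where $b\in B$, each $e_j=a_jb$ is an edge at $b$, and $z\in\mathcal Z$. The sets are indexed by $A\times\Sigma$. The element above lies in the sets $(a_j,\xi)$ with $j\in[h]$ and $z(\pi_{e_j}(\xi))=j$. Put $\tau\coloneqq|A|=|B|\le|E|$. An element lies in at most $h|\Sigma|$ sets, and a set has at most $hd^h|\mathcal Z|$ elements. Both numbers are $\exp(L^{O(1)})=s^{o(1)}$. This gives the degree bound and the running time. The indices $i(u,v)$ may be chosen arbitrarily, subject to being distinct.

Suppose a labeling satisfies all edges. Choose for each vertex of $A$ the set given by its label. An element is then covered through $a_j$, where $j$ is the value of $z$ at the label of $b$. This proves (i).

For (ii), suppose the value is at most $2\delta$, and choose any $t\tau$ sets with $t\le L$. They give each $v\in A$ a list $\Lambda_v\subseteq\Sigma$, of average size $t$. Draw $(b,e_1,\dots,e_h)$ uniformly, and put $N\coloneqq\sum_j|\Lambda_{a_j}|$. By regularity $\E N=ht$, so $\Pr[N>\ell]\le1/(2L)$.

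Let $\gamma$ be the probability that $\Lambda_{a_1}$ and $\Lambda_{a_2}$ have size at most $\ell$ and that $\pi_{e_1}(\Lambda_{a_1})$ meets $\pi_{e_2}(\Lambda_{a_2})$. Label each vertex of $A$ by a random member of its list. Independently, label each $b\in B$ by picking a random incident edge and projecting a random member of the list at its other end. Use arbitrary labels where this is undefined. In expectation this satisfies at least a $\gamma/\ell^2$ fraction of the edges. Hence $\gamma\le2\delta\ell^2$ and $\binom h2\gamma\le1/(2L)$.

Call the tuple \emph{good} if $N\le\ell$ and the sets $\pi_{e_j}(\Lambda_{a_j})$ are pairwise disjoint. This has probability at least $1-1/L$. For a good tuple, the element is uncovered exactly when $z$ avoids one prescribed value at each of at most $N$ distinct arguments. By $\ell$-wise independence, this has probability at least $(1-1/h)^N\ge\exp(-N/(h-1))$. Since $\E[N\mid\text{good}]\le ht/(1-1/L)$ and $h\ge L$, Jensen's inequality shows that the uncovered fraction is at least
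\[
 \Bigl(1-\frac1L\Bigr)\exp\Bigl(-t\Bigl(\frac L{L-1}\Bigr)^2\Bigr)\ge\exp(-t-4)
\]
for $L\ge5$. This proves (ii).\qed

\end{document}
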